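\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hub}{\operatorname{hub}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{The Exact Threshold for Light Vertex Fault Tolerant Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodwin, Dinitz, Koranteng and Wang measure the weight of an $f$-fault tolerant spanner against the cheapest subgraph that preserves connectivity under $c$ faults. For edge faults they proved that light spanners become possible exactly at $c=2f$. They asked for the threshold under vertex faults, where their suggested approaches need either $c=\Theta(f\log n)$ or the independent spanning trees conjecture, and apply only to highly connected graphs.

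We show that the threshold for vertex faults is exactly $2f$, in all weighted graphs.
\begin{itemize}
\item For all $f$, $k$ and $\eps$, every $n$-node graph has an $f$-vertex fault tolerant $(1+\eps)(2k-1)$-spanner whose weight is at most $\mathrm{poly}(f,1/\eps)\cdot n^{1/k}$ times that of the cheapest $2f$-fault connectivity preserver. The same spanner has the optimal $O(f^{1-1/k}n^{1+1/k})$ edges. At $c=2f-1$ the ratio can be linear in $n$.
\item At $c=(2+\eta)f$ we also determine the dependence on $f$. For fixed $k$, $\eta>0$ and $\eps\le 1/k$, the worst-case ratio is $\Theta(f^{1-1/k}n^{1/k})$, where the lower bound assumes the girth conjecture.
\end{itemize}
The proof replaces tree packing by a percolation lemma for locally sparse hypergraphs.
\end{abstract}

\section{Introduction}

Input graphs are simple and undirected, with positive edge weights. A subgraph $H$ of $G$ is a \emph{$t$-spanner} if $\dist_H(u,v)\le t\cdot\dist_G(u,v)$ for all $u,v$. Its two basic costs are its number of edges and its \emph{lightness}, which is its weight divided by that of a minimum spanning tree. Without faults, both are well understood.

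\begin{theorem}[\cite{ADDJS93,CW16,LS23,Bod25}]
For every integer $k\ge1$ and $0<\eps\le1$, every $n$-node graph has a $(1+\eps)(2k-1)$-spanner with $O(n^{1+1/k})$ edges and lightness $O(\eps^{-1}n^{1/k})$.
\end{theorem}

The exponents are optimal for small $\eps$ under the Erd\H{o}s girth conjecture \cite{Erd64}. This conjecture asserts that there are $n$-node graphs with $\Omega(n^{1+1/k})$ edges and girth greater than $2k$. It is known for $k\in\{1,2,3,5\}$.

\subsection{Fault Tolerance}

\begin{definition}[VFT Spanners \cite{CLPR10}]
A subgraph $H\subseteq G$ is an \emph{$f$-vertex fault tolerant ($f$-VFT) $t$-spanner} if $H-F$ is a $t$-spanner of $G-F$ for every set $F$ of at most $f$ vertices.
\end{definition}

A sequence of papers \cite{CLPR10,DK11,BDPV18,BP19} established that $O(f^{1-1/k}n^{1+1/k})$ edges suffice for stretch $2k-1$, which is tight under the girth conjecture. Light VFT spanners are known in Euclidean and doubling metrics \cite{CZ04,LST23}. In general graphs, a single fault already makes the ratio to the minimum spanning tree unbounded. Bodwin, Dinitz, Koranteng and Wang \cite{BDKW25} therefore introduced the following benchmark.

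\begin{definition}[Competitive Lightness \cite{BDKW25}]
A subgraph $Q\subseteq G$ is a \emph{$c$-VFT connectivity preserver} if $Q-F$ and $G-F$ have the same components for every set $F$ of at most $c$ vertices. The \emph{$c$-competitive lightness} of $H$ is $\ell_c(H\mid G)=w(H)/\min_Q w(Q)$, where $Q$ ranges over these preservers. We call $c$ the \emph{competition parameter}.
\end{definition}

Their results concern the analogous notions for edge faults. There, lightness $O_\eps(f^{1/2}n^{1/k})$ is achievable at $c=2f$, whereas $c=2f-1$ can force lightness linear in $n$. Their paper closes by asking for the smallest competition parameter that works for vertex faults.

They observe that it is at least $2f$, and outline two routes to an upper bound. The first packs connected dominating sets \cite{CGK14}. It gives $c=\Theta(f\log n)$, and only in graphs of vertex connectivity $\Omega(f\log n)$. The second assumes the independent spanning trees conjecture \cite{ZI89} and also needs a highly connected input. We know of no published bound in which $c$ depends on $f$ alone.

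\subsection{Main Result: The Threshold Is $2f$}

Throughout, $k\ge 1$ and $1\le f\le n$ are integers, and $0<\eps\le1$.

\begin{theorem}[Main Result]\label{thm:main}\leavevmode
\begin{itemize}
\item \textbf{(Upper Bound)} Every $n$-node graph $G$ has an $f$-VFT $(1+\eps)(2k-1)$-spanner $H$ with $O(f^{1-1/k}n^{1+1/k})$ edges and
\[
\ell_{2f}(H\mid G)\le O\big(\eps^{-3}f^5\log^2(2f)\big)\cdot n^{1/k}.
\]
\item \textbf{(Lower Bound)} For infinitely many $n$ there is an $n$-node graph $G$ in which every $f$-VFT $(1+\eps)(2k-1)$-spanner $H$ has $\ell_{2f-1}(H\mid G)\ge\Omega\big(n/(f^3k)\big)$.
\end{itemize}
\end{theorem}

The hidden constants are absolute. For example, for constant $f$ we get stretch $O(\log n)$, linear size and constant $2f$-competitive lightness. The theorem answers the question of \cite{BDKW25} for stretch $(1+\eps)(2k-1)$, the form in which their own main theorem is stated. For vertex faults it also gives the simultaneous bound on size and weight that they ask for.

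\subsection{The Price of Vertex Fault Tolerance}

When $k$ is fixed we can say much more about the dependence on $f$.

\begin{theorem}\label{thm:price}
Let $c\ge2f$ be an integer and let $\gamma=\min\{1,(c+1-2f)/f\}$.
\begin{itemize}
\item \textbf{(Upper Bound)} Every $n$-node graph $G$ has an $f$-VFT $(1+\eps)(2k-1)$-spanner $H$ with
\[
\ell_c(H\mid G)\le O\big(k\,\eps^{-2}\gamma^{-2}\log(2/\gamma)\big)\cdot f^{1-1/k}n^{1/k}.
\]
\item \textbf{(Lower Bound)} Assume the girth conjecture for $k$, and let $\eps\le1/k$. For infinitely many $n$ there is an $n$-node graph $G$ in which every such spanner has $\ell_c(H\mid G)\ge\Omega_k\big((f^2/c)(n/c)^{1/k}\big)$.
\end{itemize}
\end{theorem}

For $c=\lfloor(2+\eta)f\rfloor$ with constant $\eta>0$, the two bounds meet at $\Theta_{k,\eps,\eta}(f^{1-1/k}n^{1/k})$. This separates vertex faults from edge faults, for which the lightness in this regime is $O_{\eps,\eta}(n^{1/k})$ independently of $f$ \cite{BDKW25}. At $c=2f$ our bounds differ by a factor $O_{k,\eps}(f^2\log(2f))$.

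Both upper bounds come from the greedy algorithm seeded with a preserver, as in \cite{BDKW25}. In Theorem~\ref{thm:price} the seed can be omitted at the cost of one more factor $k$. So for fixed $k$ the bound holds for the ordinary VFT greedy spanner of \cite{BDPV18}, which takes polynomial time when $f$ is constant.

\subsection{Paper Outline}

Section~\ref{sec:overview} explains the ideas. Section~\ref{sec:upper} proves the upper bounds, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:future} lists what remains open.

\section{Technical Overview}\label{sec:overview}

Each edge $e$ that the greedy algorithm adds to the preserver $Q$ comes with a fault set $F_e$ that makes its endpoints far apart. To count such edges of weight about $L$, we want to group their endpoints into roughly $w(Q)/L$ groups whose diameters remain well below $L$ after $F_e$ fails. The edges then form a graph of high girth on the groups.

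\paragraph{From vertices to hyperedges.}
We sample the endpoints, as in \cite{ChK09,DK11,BP19}, and apply the element-connectivity reduction of \cite{HO96,CK09}. This turns $Q$ into a hypergraph in which $F_e$ destroys at most $f$ hyperedges. Packing connected subhypergraphs loses a logarithmic factor in general \cite{CS07}, so we do not try to find a packing.

\paragraph{Dense sets and percolation.}
We merge light sets of vertices that have more than about $f$ hyperedges per vertex. Such a set stays connected under any $f$ faults, so it needs no randomness. When no more merges are possible, the hypergraph has local density at most about $f$, and its degrees are at least $2f+1$. The gap between these two numbers forces expansion, and this is where the threshold $2f$ enters. We show that a random set of hyperedges then connects a given vertex to a heavy part of $Q$, and avoids $F_e$, with probability $1/\mathrm{poly}(f)$.

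\paragraph{Many scales.}
Summing over $L$, as in \cite{CDNS92,ENS14}, costs a factor $k$. To remove it we use a potential based on cluster diameters, following \cite{CW16,LS23}. Faults threaten this method, because a cluster formed at one scale could be broken at a later one. However, heavy edges are few, so we can afford to keep all vertices of their fault sets out of the clusters. Two multipliers in the potential pay for the edges that are not shortcuts in the fault-free graph.

\section{Constructions of Light Vertex Fault Tolerant Spanners}\label{sec:upper}

Fix $c\ge2f$, and put
\[
\Delta=\min\{f,\;c+1-2f\},\qquad \gamma=\Delta/f,\qquad C=2f+\Delta .
\]
Thus $2f+1\le C\le\min\{3f,c+1\}$. We write $x_+=\max\{x,0\}$ and use the following standard facts.
\begin{itemize}
\item An $N$-node graph of girth greater than $2k$ has at most $2N^{1+1/k}$ edges.
\item Increasing functions of independent bits are positively correlated (Harris's inequality \cite{Har60}).
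\item If $B$ is a sum of independent indicators $B_j$ with $\E B\le\mu$, then by Jensen's inequality
\begin{equation}\label{eq:moment}
\E B^{1+1/k}=\sum_j\Pr[B_j=1]\;\E(1+B-B_j)^{1/k}\le\mu(1+\mu)^{1/k}.
\end{equation}
\end{itemize}
We also need one result on connectivity. In a graph with a set of \emph{terminals}, the \emph{element-connectivity} of two terminals is the maximum number of paths between them that share no edge and no non-terminal.

\begin{theorem}[Reduction Lemma \cite{CK09}]\label{thm:ck}
For any edge between two non-terminals, either deleting it or contracting it preserves the element-connectivity of every pair of terminals.
\end{theorem}

\subsection{The Greedy Algorithm}

Let $t=(1+\eps)(2k-1)$ and let $Q$ be a minimum-weight $c$-VFT connectivity preserver of $G$.

\begin{center}
\fbox{\parbox{0.9\linewidth}{Start with $H=Q$. Examine the edges $e=uv$ of $G$ outside $Q$ by nondecreasing weight. Add $e$ to $H$ if some set $F_e\subseteq V\setminus\{u,v\}$ of at most $f$ vertices has $\dist_{H-F_e}(u,v)>t\cdot w(e)$.}}
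\end{center}

We call the added edges \emph{demands}, order them as they were added, and fix a set $F_e$ for each. If $S$ contains each vertex independently with probability $1/(2f)$, we say that $e$ is \emph{retained} when both its endpoints are in $S$ and $F_e\cap S=\emptyset$. This has probability at least $1/(8f^2)$.

\begin{lemma}\label{lem:basic}
The output $H$ is an $f$-VFT $t$-spanner with $O(f^{1-1/k}n^{1+1/k}+cn)$ edges. The endpoints of every demand are joined by $C$ internally disjoint paths in $Q$.
\end{lemma}
\begin{proof}
Under any $f$ faults, each surviving edge of $G$ is in $H$ or has a detour of stretch $t$ in $H$. This gives the spanner property. No $c$ vertices separate the endpoints of a demand in $Q$, so Menger's theorem gives the paths.

The edge count is the argument of \cite{BP19}. The retained demands have girth greater than $2k$, since the last edge of a shorter cycle would not have been added. By \eqref{eq:moment} there are $O(f^2(n/f)^{1+1/k})$ demands. By minimality of $Q$, the endpoints of each $e\in Q$ are separated in $Q-e$ by at most $c$ vertices. The same sampling with $c$ in place of $f$ retains a forest, so $Q$ has at most $4cn$ edges.
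\end{proof}

In the analysis we put weights on vertices. We subdivide each edge of $Q$, at least once and as finely as needed, and spread its weight over the new vertices. Original vertices have weight zero. The weight of a walk is the total weight of its vertices, counted with multiplicity, plus the weights of any demand edges it uses. Distances between original vertices are unchanged.

\subsection{Percolation in Locally Sparse Hypergraphs}

Let $a>0$ satisfy $2a<C\le3a$. Consider a finite hypergraph whose hyperedges have at least two vertices each; repeated hyperedges are allowed. Call a vertex set $X$ \emph{sparse} if all its vertices have degree at least $C$ and
\[
\sum_h(|h\cap Y|-1)_+\le a(|Y|-1)\qquad\text{for all nonempty }Y\subseteq X .
\]

\begin{lemma}\label{lem:perc}
Let $\mathcal F$ be a set of at most $a$ hyperedges. Open each hyperedge outside $\mathcal F$ independently with probability $1-e^{-\tau}$, where $\tau=\frac1a\ln\frac{4a}{C-2a}$. For every vertex $u$, the probability that the open component of $u$ is sparse is at most $1/2$.
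\end{lemma}
\begin{proof}
Fix a sparse set $X\ni u$. Among the hyperedges outside $\mathcal F$, let $I$ be the set of those contained in $X$, and let $b$ count the others that meet $X$. Put $\iota=\sum_{h\in I}(|h|-1)$. Then $|I|\le\iota\le a|X|$, and counting incidences gives
\begin{equation}\label{eq:inc}
C|X|\le\sum_h|h\cap X|\le a(|X|-1)+|I|+b+|\mathcal F|\le a|X|+\iota+b .
\end{equation}

Let each hyperedge outside $\mathcal F$ open at an independent exponential time of rate one. The lemma concerns time $\tau$. Let $\kappa(s)$ be the number of components into which the open members of $I$ divide $X$ at time $s$. We bound its mean by a differential inequality of the kind used for submodular functions in \cite{CCPV11}.

If the current components form the partition $\mathcal P$, then opening $h\in I$ lowers $\kappa$ by $(|h|-1)-\sum_{Y\in\mathcal P}(|h\cap Y|-1)_+$. This is zero if $h$ is already open. Summing over $I$ and applying sparsity to each part, we see that $\kappa$ falls at rate at least $\iota-a(|X|-\kappa)$. Solving, and using \eqref{eq:inc},
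\[
\E\kappa(s)\le|X|-\frac\iota a+\frac\iota a e^{-as}\le\frac ba-\frac{C-2a}{a}|X|+|X|e^{-as}.
\]
So $\E\kappa(s_0)\le b/a$ for $s_0=\frac1a\ln\frac a{C-2a}\ge0$.

Put $\beta=(\ln2)/a$, so that $\tau=s_0+2\beta$, and let $g(s)=\Pr[\kappa(s)=1]$. Let $\omega_0$ and $\omega_2$ be independent samples of $I$ distributed as at times $s_0$ and $2\beta$. Obtain $\omega_1$ by keeping each member of $\omega_2$ independently with probability $1/(1+e^{-\beta})\ge1/2$. Then $\omega_1$ is distributed as at time $\beta$.

Write $\kappa(\omega_0)$ for the number of components formed by $\omega_0$. If $\omega_0\cup\omega_2$ connects $X$, then $\omega_0$ and at most $\kappa(\omega_0)-1$ members of $\omega_2$ already do. Hence
\[
\Pr[\omega_0\cup\omega_1\text{ connects }X\mid\omega_0]\ge2^{1-\kappa(\omega_0)}\Pr[\omega_0\cup\omega_2\text{ connects }X\mid\omega_0].
\]
Both factors on the right increase with $\omega_0$. The inequalities of Harris and Jensen give $g(s_0+\beta)\ge2^{1-b/a}g(\tau)$.

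The probability that the component of $u$ at time $s$ equals $X$ is $p_X(s)=g(s)e^{-sb}$. Since $e^{-\beta b}=2^{-b/a}$, we get $p_X(\tau)\le\frac12p_X(s_0+\beta)$. Now sum over all sparse $X$, and use $\sum_Xp_X(s_0+\beta)\le1$.
\end{proof}

\subsection{Counting the Demands at One Scale}

We state the next lemma for an arbitrary graph, because we will also apply it to an auxiliary one.

\begin{lemma}\label{lem:scale}
Let $J$ be a graph with vertex weights in $[0,r]$. Let $D$ be an ordered list of vertex pairs, called demands, with at most $n$ distinct endpoints. Suppose each demand $e=uv$ has a set $F_e$ of at most $f$ other vertices, and that:
\begin{enumerate}
\item[(i)] $J$ contains $C$ internally disjoint $u$--$v$ paths.
\item[(ii)] After the earlier demands are added as edges and $F_e$ is deleted, no $u$--$v$ walk has at most $2k-1$ demand edges and total vertex weight at most $300kr/\gamma$.
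\end{enumerate}
Call a vertex $y$ \emph{near} if some path in $J$ leads from an endpoint to $y$ and its vertices other than $y$ have total weight less than $r$. Let $W$ be at least the weight of the near vertices plus $3f$ times the weight of the endpoints. Then
\[
|D|\le O(f^2/\gamma)\cdot N(1+N)^{1/k},\qquad\text{where}\quad N=\min\Big\{\frac nf,\;\frac{2\ln(10/\gamma)\,W}{fr}\Big\}.
\]
\end{lemma}

\begin{proof}
Sample a set $S$ of endpoints, each with probability $1/(2f)$, and keep only the retained demands. Let $U$ be the set of their endpoints. No fault set of a retained demand meets $U$. We condition on $S$ until the last step.

\paragraph{Terminals.}
Replace each $u\in U$ by $C$ copies that inherit its weight and its adjacencies. Add a vertex of weight zero adjacent to exactly these copies. From now on $u$ denotes this new vertex, and we call it a terminal. Condition (i) still holds. A walk with at least one edge projects to a walk of no greater weight in the old graph. The vertices that are near to terminals have total weight at most $W$.

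\paragraph{Pieces.}
Apply Theorem~\ref{thm:ck} until no two non-terminals are adjacent. The contracted vertices correspond to disjoint connected sets of non-terminals, which we call blobs. By (i), if $X\subseteq U$ contains exactly one endpoint of a retained demand, then at least $C$ blobs are adjacent to both $X$ and $U\setminus X$.

A blob of weight less than $r$ is a \emph{light piece}. In any other blob, take a maximal family of disjoint connected sets with weights in $[r,2r)$. Each remaining component has weight less than $r$, and we attach it to an adjacent member of the family. This partitions the blob into \emph{heavy pieces}, each of weight at least $r$.

Give a piece $h$ the \emph{mass} $m(h)=\min\{w(h),r\}$. Any two vertices of $h$ are joined within $h$ by a path of weight at most $4m(h)$. Discard the pieces that are adjacent to no terminal. Growing a connected set from a neighbor of a terminal shows that each remaining piece contains near vertices of weight at least $m(h)$. Hence $\sum_hm(h)\le W$.

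\paragraph{Cores.}
Call $X\subseteq U$ \emph{small} if the pieces adjacent to it have total mass less than $2fr$. Subsets of small sets are small. Put $a=f+\Delta/4$, so that $C-2a=\Delta/2$.

We partition $U$ into \emph{cores}, starting from singletons. A family of $s\ge2$ cores is \emph{dense} if $\sum_h(s_h-1)_+>a(s-1)$, where $s_h$ counts its members adjacent to $h$. While some dense family has a small union, merge an inclusion-minimal such family into one core.

Say that a piece \emph{crosses} a bipartition if it is adjacent to both sides. Every bipartition of a core is crossed by more than $a$ pieces. Indeed, consider the merge that created the core. If the bipartition splits one of the merged cores, use induction. Otherwise it splits the family into $s_1$ and $s_2$ cores. By minimality, the number of crossing pieces exceeds $a(s-1)-a(s_1-1)-a(s_2-1)=a$.

Let $F$ be a set of at most $f$ non-terminals, and let $\mathcal O$ be a set of pieces that avoid $F$. Let $X$ be a union of cores that are connected to one another by pieces of $\mathcal O$. We claim that any two terminals $y,z\in X$ are joined by a walk that avoids $F$ and has weight at most
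\begin{equation}\label{eq:diam}
4\sum_{h\in\mathcal O}m(h)+\frac{16}{\Delta}\sum_{h\notin\mathcal O}m(h),
\end{equation}
where both sums run over the pieces adjacent to $X$.

To see this, give capacity $1$ to the pieces in $\mathcal O$ and capacity $4/\Delta$ to the other pieces that avoid $F$. Since $F$ meets at most $f$ pieces, every bipartition of $X$ is crossed by total capacity at least $1$. For $x\in X$, let $d(x)$ be the least total mass of a chain of pieces that avoids $F$ and leads from $y$ to $x$ through terminals of $X$. A piece $h$ crosses the bipartition given by $\{d\le\alpha\}$ only for $\alpha$ in an interval of length $m(h)$. Integrating over $0\le\alpha<d(z)$ bounds $d(z)$ by the sum of capacity times mass. This proves \eqref{eq:diam}.

Every core is small or a singleton. By \eqref{eq:diam} with $\mathcal O=\emptyset$, its terminals are within distance $32r/\gamma$ of each other after $F$ fails. By (ii), no core contains both endpoints of a retained demand.

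Form a hypergraph on the cores and one extra vertex $\infty$. Each piece becomes the set of cores adjacent to it, together with $\infty$ if the piece is heavy. Ignore sets of size one. Every core has degree at least $C$, because each of the $C$ blobs leaving it supplies either a light piece that leaves it or a heavy piece adjacent to it. Since merging has stopped, every family of cores with a small union is sparse.

\paragraph{Centers.}
Open each piece independently with probability $1-e^{-\tau}$, with $\tau$ as in Lemma~\ref{lem:perc}. Note that $\tau\le\ln(10/\gamma)/f$. Put
\[
\nu(h)=\begin{cases}m(h)/r&\text{if $h$ is open,}\\ m(h)/(2fr)&\text{otherwise.}\end{cases}
\]
Then make each piece a \emph{center} independently with probability $\nu(h)$. Write $\nu(X)$ for the sum of $\nu(h)$ over the pieces adjacent to $X$.

For each terminal $u$, grow a set $X(u)$ from the core of $u$ as follows. While $\nu(X(u))<1$ and an open piece joins $X(u)$ to another core, add that core. Break ties by a fixed rule. If the process ends with $\nu(X(u))<1$, then $X(u)$ is small and no open heavy piece is adjacent to it. In that case the open component of $u$'s core in the hypergraph is sparse.

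Assign $u$ to a center adjacent to $X(u)$, if there is one. Call a retained demand $e=uv$ \emph{successful} if both $u$ and $v$ are assigned, and no piece meeting $F_e$ is open or a center.

Let $\mathcal F$ be the set of at most $f$ pieces that meet $F_e$. They are all closed with probability at least $e^{-\tau f}\ge\gamma/10$. Condition on this. The event that a given component is not sparse is increasing. So by Lemma~\ref{lem:perc} and Harris's inequality, $\nu(X(u))\ge1$ and $\nu(X(v))\ge1$ both hold with probability at least $1/4$.

Now condition on such a set of open pieces. The pieces of $\mathcal F$ contribute at most $1/2$ to either sum. So each of $X(u)$ and $X(v)$ is adjacent to a center outside $\mathcal F$ with probability at least $1-e^{-1/2}>1/3$. By Harris's inequality, both are with probability at least $1/9$. Independently, $\mathcal F$ contains no center with probability at least $1/2$. In total, $e$ succeeds with probability at least $\gamma/720$.

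\paragraph{Girth.}
Let $e$ be successful and let $y$ be any terminal. The set $X(y)$ is either a single core, or a set $X'$ with $\nu(X')<1$ joined to one more core by an open piece. Apply \eqref{eq:diam} with $\mathcal O$ the set of open pieces. It shows that $X'$ has diameter at most $32r/\gamma$ after $F_e$ fails. Hence $X(y)$ has diameter at most $68r/\gamma$. So any two terminals assigned to the same center are joined, through that center, by a walk of weight at most $140r/\gamma$ that avoids $F_e$.

Form a multigraph on the centers that have assigned terminals, with one edge for each successful demand. Suppose it has a cycle of length at most $2k$, counting loops and parallel pairs. Then the last demand on the cycle violates (ii). So if the multigraph has $B$ vertices, there are at most $2B^{1+1/k}$ successful demands.

The number $B$ is at most $|S|$, and at most the number of centers. Given $S$, the pieces become centers independently, and the expected number of centers is at most $(\tau+1/(2f))W/r\le2\ln(10/\gamma)W/(fr)$. By \eqref{eq:moment}, $\E B^{1+1/k}\le N(1+N)^{1/k}$. On the other hand, the expected number of successful demands is at least $|D|\gamma/(5760f^2)$. The lemma follows.
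\end{proof}

\subsection{Lightness for Fixed Stretch}

\begin{proof}[Proof of Theorem~\ref{thm:price}, Upper Bound]
For each integer power $L$ of $1+\eps/2$, let $D_L$ be the list of demands with weight in $[L,(1+\eps/2)L)$. Apply Lemma~\ref{lem:scale} to a subdivision of $Q$, with $r=\gamma\eps L/600$ and $W=w(Q)$. Condition (i) is Lemma~\ref{lem:basic}. A walk violating (ii) would have weight at most
\begin{equation}\label{eq:walk}
(2k-1)(1+\eps/2)L+k\eps L/2\le(1+\eps)(2k-1)L,
\end{equation}
contrary to the choice of $F_e$.

Here $N=\min\{n/f,A/L\}$, where $A=1200\ln(10/\gamma)\,w(Q)/(\gamma\eps f)$. If $D_L$ contains a demand $e$, then at least $f+1$ of its disjoint paths avoid $F_e$, and each has weight at least $L$. So $w(Q)\ge fL$, and hence $N\ge1$. Therefore
\[
w(D_L)\le O(f^2/\gamma)\cdot L\cdot\min\{n/f,A/L\}^{1+1/k}.
\]
The right side grows linearly in $L$ up to $L=Af/n$, and then decays as $L^{-1/k}$. Its sum over all $L$ is $O(f^2/\gamma)\cdot O(k/\eps)\cdot A(n/f)^{1/k}$, which gives the stated bound.
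\end{proof}

\paragraph{Omitting the seed.}
Suppose the algorithm starts from the empty graph and examines every edge. Let the demands be the added edges outside $Q$, and divide $r$ by $t$. In a walk violating (ii), the edges of $Q$ have total weight at most $k\eps L/(2t)<L$. They were therefore examined before $e$, and each can be replaced by a path in $H-F_e$ that is at most $t$ times as heavy. So \eqref{eq:walk} applies again. The same replacement shows that paths between the endpoints of $e$ in $Q-F_e$ have weight at least $L$. The proof now goes through with one more factor $t=O(k)$.

\subsection{Lightness for Every Stretch}

In this subsection $c=2f$, so $C=2f+1$ and $\gamma=1/f$. We prove the following lemma and then deduce Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:multi}
Let $k\ge60$, and run the seeded algorithm with any stretch $t\ge(1+\eps)(2k-1)$. The demands have total weight
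\[
O\Big(\eps^{-2}f^5\log(2f)\cdot n^{1/k}\log\big(2fn^{1/k}/\eps\big)\Big)\cdot w(Q).
\]
\end{lemma}

\paragraph{Separated scales.}
Let $\rho$ be the least power of $1+\eps/2$ that exceeds $K_0f^7n^{1/k}/\eps$, for a large absolute constant $K_0\ge10^6$. Split the demands into $O(\eps^{-1}\log\rho)$ classes of the form $D=D_1\cup\dots\cup D_T$, where the weights in $D_i$ lie in $[L_i,(1+\eps/2)L_i)$ and $L_i=\rho^iL_0$. Fix one class. Subdivide $Q$ so that all vertex weights are at most $L_0$. Put
\[
H_i=Q\cup D_1\cup\dots\cup D_{i-1},\qquad\sigma_i=300L_{i-1}.
\]

For each demand in $D$, fix $C$ internally disjoint paths in $Q$ between its endpoints, and remove the endpoints from them. We call the resulting disjoint paths its \emph{strands}. Let $Z_i$ consist of the endpoints, fault sets and strand ends of all demands in $D_i\cup\dots\cup D_T$. Thus $Z_1\supseteq\dots\supseteq Z_{T+1}=\emptyset$. Each demand contributes at most $9f$ vertices, so
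\begin{equation}\label{eq:Z}
\sum_iL_{i-1}|Z_i|\le18f\,w(D)/\rho .
\end{equation}

\paragraph{Clusters.}
At time $i$ we maintain a partition of the vertices outside $Z_i$ into \emph{clusters}. Each cluster $K$ has a number $\phi(K)\le\sigma_i$ such that any two vertices of $K$, possibly equal, are joined in $H_i-Z_i$ by a path of weight at most $\phi(K)$. Clusters need not induce connected subgraphs. At time $1$ they are singletons, and $\phi$ is the vertex weight.

A \emph{cell} is a cluster or a vertex $x\in Z_i$; in the latter case we put $\phi(x)=w(x)$. Two cells are adjacent if an edge of $Q$ joins them. Each cell at time $i$ will be contained in a cell at time $i+1$.

At time $i$, we regard the strands of the demands in $D_i\cup\dots\cup D_T$ as simple paths of cells. When cells merge, we project these paths and erase loops. Their ends lie in $Z_i$, and two strands of the same demand never share a vertex of $Z_i$.

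\paragraph{The potential.}
A cluster is \emph{thick} at time $i$ if it lies on more than $f$ strands of a single demand in $D_i\cup\dots\cup D_T$. Put $\theta_i(K)=1.1$ if $K$ is thick, and $\theta_i(K)=1$ otherwise.

Let $\hub_i(K)$ be the set of $x\in Z_i$ that are joined to a vertex of $K$ by a path in $H_i$ that has weight at most $\sigma_i$ and contains no other vertex of $Z_i$. These are the \emph{hubs} of $K$. A cluster is \emph{live} if it has fewer than $C$ hubs. Define
\[
\Psi_i=\sum_K\theta_i(K)\,\big(C-|\hub_i(K)|\big)_+\,\phi(K).
\]
Then $\Psi_1=O(f)\,w(Q)$ and $\Psi_{T+1}\ge0$.

For the next two lemmas, fix $i$ and write $L=L_i$, $\sigma=\sigma_i$, $R=20L$ and $\Gamma=H_{i+1}-Z_{i+1}$. By the choice of $\rho$, we have $\sigma\le R/10^4$. Call a live cluster \emph{active} if it is within distance $R$ in $\Gamma$ of an endpoint of a demand in $D_i$. Let $P_i$ be the sum of $\phi(K)$ over the active clusters.

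\begin{lemma}\label{lem:count}
$w(D_i)\le O\big(\eps^{-1}f^4\log(2f)\,n^{1/k}\big)\cdot\big(P_i+L_{i-1}|Z_i|+L_i|Z_{i+1}|\big)$.
\end{lemma}
\begin{proof}
Put $r=\eps L/(600f)$, and note that $4\sigma\le r$. We build a graph $J$ whose vertices represent cells.
\begin{itemize}
\item Each $x\in Z_i$ is a vertex of $J$ and represents itself. Its weight is $r$ if $x\in Z_{i+1}$, and $4\sigma$ otherwise.
\item Each live cluster $K$ is represented by $C$ new vertices of weight $\phi(K)$.
\item Each other cluster is represented by $C$ of its hubs.
\end{itemize}
Two distinct vertices of $J$ are adjacent if they represent adjacent cells.

Let $y$ be a vertex of $J$. Any two vertices lying in cells represented by $y$ are joined in $H_i$ by a walk that weighs no more than $y$ and meets $Z_i$ at most in $y$. So every walk in $J$ lifts to a walk in $H_i$ that is no heavier and uses no additional vertex of $Z_i$. As $F_e\subseteq Z_i$ for $e\in D_i$, condition (ii) of Lemma~\ref{lem:scale} follows from \eqref{eq:walk}. In particular, the endpoints of $e$ are not adjacent in $J$.

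Delete fewer than $C$ vertices of $J$ other than these endpoints. Some strand of $e$ loses none of its vertices in $Z_i$, and every cluster on it keeps a representative. So the endpoints remain connected, and Menger's theorem gives (i).

Suppose a representative of a live cluster $K$ is near. The path witnessing this avoids $Z_{i+1}$, whose vertices have weight $r$. Lifting the path shows that $K$ is active. We may therefore take $W=O(f)(P_i+L_{i-1}|Z_i|+L_i|Z_{i+1}|)$. Lemma~\ref{lem:scale} gives $|D_i|\le O(f^3\log(2f)\,n^{1/k})\cdot W/(\eps L)$, as required.
\end{proof}

\begin{lemma}\label{lem:drop}
The clusters at time $i+1$ can be chosen so that $P_i\le O\big(\Psi_i-\Psi_{i+1}+15f\sigma|Z_i|\big)$.
\end{lemma}
\begin{proof}
Among the endpoints of $D_i$ that lie in $\Gamma$, choose a maximal set of \emph{seeds} at pairwise distance more than $5R$ in $\Gamma$. Assign every cell that is within distance $6R$ of a seed in $\Gamma$ to a nearest seed. The cells assigned to a seed form its \emph{region}. Every active cluster lies in a region. Every cell within distance $2R$ of a seed lies in the region of that seed.

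\paragraph{The update.}
Call a cluster \emph{expiring} if it has a hub outside $Z_{i+1}$, and let it choose one such hub. Each $x\in Z_i\setminus Z_{i+1}$ forms a new cluster together with the expiring clusters that chose it. We give this cluster $\phi=4\sigma$. These new clusters contribute at most $14f\sigma|Z_i|$ to $\Psi_{i+1}$ in total, and the old terms of the expiring clusters disappear.

In each region we may also merge some live, non-expiring clusters into one. All other clusters stay as they are. A non-expiring cluster keeps all its hubs, and an unchanged cluster cannot become thick. So the term of an unchanged cluster does not increase. Suppose we merge clusters whose $\phi$-values sum to $x$ into a cluster with $\phi=y$, where $x\ge1.1y$. The new cluster has all the hubs of its parts, so the potential drops by at least $x-1.1y$.

Fix a region, with seed $u$ and a demand $e=uv\in D_i$. Let $\mathcal A$ be the set of its live, non-expiring clusters, and let $P$ be their total $\phi$-value. Let $P'$ be the total $\phi$-value of its live, expiring clusters. Their terms, which disappear, sum to at least $P'$. Let $z$ be the number of vertices of $Z_i$ in the region. We will make the terms of $\mathcal A$ drop by an amount $g\ge0$ with
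\begin{equation}\label{eq:goal}
P=O(g+P'+\sigma z).
\end{equation}
Summing over the regions then proves the lemma.

If $P\ge30R$, merge all of $\mathcal A$ with $\phi=13R\le\sigma_{i+1}$. This gives $g\ge P/2$. From now on, assume $P<30R$.

\paragraph{The two sides.}
For $p\in\{u,v\}$ and a cell $K$ outside $F_e$, let $d_p(K)$ be the least weight of a path from $p$ to $K$ in $H_i-F_e$, not counting its last vertex. Since $k\ge60$,
\begin{equation}\label{eq:far}
\dist_{H_i-F_e}(u,v)>5R .
\end{equation}
Call side $p$ \emph{blocked} if some $x\in Z_{i+1}\setminus F_e$ has $d_p(x)\le2R$. In that case, let $x_p$ be the first vertex of $Z_{i+1}$ on a shortest path from $p$ to $x$ in $H_i-F_e$.

At time $i+1$, the vertex $x_p$ is a hub of every unchanged cluster in the region. Indeed, we can walk from the cluster to $u$ in $\Gamma$, cross $e$ if $p=v$, and continue to $x_p$. This has weight at most $9R\le\sigma_{i+1}$.

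If both sides are blocked, then by \eqref{eq:far} no cluster has both $x_u$ and $x_v$ as hubs at time $i$. We merge nothing. Every member of $\mathcal A$ gains a hub, so $g\ge P$. From now on, assume that some side is unblocked.

\paragraph{Levels.}
On an unblocked side $p$, say that a cell $K$ \emph{covers} the level $\alpha\in[0,R]$ if $d_p(K)\le\alpha\le d_p(K)+\phi(K)$. Such a cell lies in the region. By \eqref{eq:far}, no cell covers levels on both sides. Adjacent cells $K,K'$ outside $F_e$ satisfy
\begin{equation}\label{eq:adj}
d_p(K')\le d_p(K)+\phi(K).
\end{equation}
At least $f+1$ strands of $e$ avoid $F_e$. By \eqref{eq:far} and \eqref{eq:adj}, each of them, extended by $u$ and $v$, contains a cell that covers any given level.

Call a level $\alpha$ \emph{cheap} if it is covered by a live, expiring cluster, or if $|d_p(x)-\alpha|\le2\sigma$ for some $x\in Z_i\setminus F_e$. Such an $x$ lies in the region, because the side is unblocked. So the cheap levels on the unblocked sides have total length at most $P'+4\sigma z$. If this is at least $R/10$, then \eqref{eq:goal} holds with no merging. Assume otherwise.

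A cluster that is not live has a hub outside $F_e$, so every level it covers is cheap. The same is true of the levels covered by a vertex of $Z_i$. Hence the levels that are not cheap are covered only by members of $\mathcal A$. It remains to show that $g=\Omega(R)$.

\paragraph{One blocked side.}
Suppose side $p$ is blocked. The members of $\mathcal A$ that cover levels on the other side have total $\phi$-value at least $0.9R$. By \eqref{eq:far}, none of them has $x_p$ as a hub at time $i$. We merge nothing. They all gain this hub, so $g\ge0.9R$.

\paragraph{No blocked side.}
Call a level \emph{narrow} if it is not cheap and exactly one cell covers it. Let $\xi$ be the total length of the narrow levels on both sides.

If $\xi\le R$, the members of $\mathcal A$ that cover levels have total $\phi$-value at least $2\cdot1.9R-\xi\ge2.8R$. Any two of their vertices are joined in $\Gamma$ by a path of weight at most $2(R+\sigma)+w(e)\le2.2R$. Merge them with $\phi=2.2R$. This gives $g\ge0.38R$.

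If $\xi>R$, we merge nothing. Suppose that on side $p$ a cluster $K$ covers a narrow level, and a different cluster $K^*$ covers a higher narrow level $\alpha^*$. The cluster $K$ is thick at time $i$, since it lies on every strand of $e$ that avoids $F_e$. We claim that it is not thick at time $i+1$.

Let $\mathcal B$ be the set of cells $K'$ outside $F_e$ with $d_p(K')+\phi(K')<\alpha^*$. It contains $K$, and it contains no vertex of $Z_{i+1}$. By \eqref{eq:adj}, each cell outside $\mathcal B$ that is adjacent to $\mathcal B$ is either $K^*$ or a vertex of $F_e$. A strand of a demand in $D_{i+1}\cup\dots\cup D_T$ is a simple path with both ends in $Z_{i+1}$. If it contains $K$, it enters and leaves $\mathcal B$ through two different cells, so it contains a vertex of $F_e$. Thus at most $f$ strands of any such demand contain $K$. This proves the claim.

On each side, the claim applies to all but one of the clusters that cover narrow levels. Hence $g\ge0.1(\xi-2\sigma)\ge0.09R$. This establishes \eqref{eq:goal} in every case.
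\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:multi}]
Sum Lemmas~\ref{lem:count} and~\ref{lem:drop} over $i$, and apply \eqref{eq:Z}. This gives
\[
w(D)\le O\big(\eps^{-1}f^4\log(2f)\,n^{1/k}\big)\cdot\big(f\,w(Q)+f^2w(D)/\rho\big).
\]
For large enough $K_0$, the part of the right side that involves $w(D)$ is at most $w(D)/2$. So $w(D)\le O(\eps^{-1}f^5\log(2f)\,n^{1/k})\,w(Q)$. There are $O(\eps^{-1}\log\rho)$ classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Upper Bound]
Lemma~\ref{lem:basic} gives the stretch and the number of edges. If $k<60/\eps$, the lightness bound follows from the proof of Theorem~\ref{thm:price} with $\gamma=1/f$.

Otherwise, put $k'=\lfloor(1+\eps/3)k\rfloor$ and $\eps'=\eps/4$. Then $(1+\eps')(2k'-1)\le(1+\eps)(2k-1)$ and $k'\ge(1+\eps/4)k$. Apply Lemma~\ref{lem:multi} with $k'$ and $\eps'$. The logarithm of $n$ is absorbed, because
\[
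n^{1/k'}\ln n^{1/k'}\le(4/\eps)\,n^{(1+\eps/4)/k'}\le(4/\eps)\,n^{1/k}.
\]
The resulting lightness is $O(\eps^{-3}f^5\log^2(2f))\,n^{1/k}$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Let $t=(1+\eps)(2k-1)$ throughout this section.

\subsection{Competition Parameters at most $2f-1$}

It is noted in \cite{BDKW25} that their ring construction carries over to vertex faults. We give a version for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:main}, Lower Bound]
Let $m\ge2t+3$ be even. Arrange $m$ layers of $f$ vertices in a ring, so that $n=mf$. Join consecutive layers completely by edges of weight $1$. For each even $j$, add one edge of weight $M=(m-3)/t\ge2$ between layers $j$ and $j+2$.

Deleting $2f-1$ vertices empties at most one layer. So the unit edges form a $(2f-1)$-VFT connectivity preserver, of weight $mf^2$.

Now fail layer $j+1$. Every path between the ends of the heavy edge over this layer, other than the edge itself, goes around the ring. It therefore has weight at least $m-2>tM$. So every $f$-VFT $t$-spanner contains all $m/2$ heavy edges. Its lightness is at least $M/(2f^2)=\Omega(n/(f^3k))$.
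\end{proof}

\subsection{Competition Parameters at least $2f$}

We adapt the blow-up used for size lower bounds in \cite{BDPV18}, and add a cheap preserver to it.

\begin{proof}[Proof of Theorem~\ref{thm:price}, Lower Bound]
The girth conjecture gives a connected $N$-node graph $G_0$ with $\Omega_k(N^{1+1/k})$ edges and girth at least $2k+2$: pass to a bipartite subgraph with half the edges, and join its components by bridges. Fix a spanning tree of $G_0$, and let $s=\lfloor f/2\rfloor+1$.

Replace each vertex of $G_0$ by a clique on $c+1$ vertices, of which $s$ are \emph{marked}. Give the clique edges total weight $1$ over the whole graph. Replace each tree edge by a perfect matching between the two cliques. Replace every other edge by a complete bipartite graph between the two marked sets. All edges between cliques have weight $1$. The resulting graph $G$ has $n=(c+1)N$ vertices.

After any $c$ vertex faults, every clique keeps a vertex and every matching keeps an edge. So the cliques and matchings form a $c$-VFT connectivity preserver of weight at most $(c+1)N$.

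Let $uv$ be an edge in one of the complete bipartite graphs. Fail the other $2(s-1)\le f$ marked vertices in the cliques of $u$ and $v$. Any other $u$--$v$ path projects to a walk in $G_0$ that avoids the corresponding edge. Such a path has weight at least $2k+1$, which exceeds $t$ because $\eps\le1/k$. So every $f$-VFT $t$-spanner contains all $s^2(|E(G_0)|-N+1)$ of these edges. For large $N$, its lightness is $\Omega_k((f^2/c)N^{1/k})$.
\end{proof}

\section{Future Directions}\label{sec:future}

Three questions remain open.

\paragraph{The dependence on $f$ at the threshold.}
For fixed $k$ and small fixed $\eps$, the $2f$-competitive lightness is $O(f^{3-1/k}\log(2f)\,n^{1/k})$. Under the girth conjecture it is $\Omega(f^{1-1/k}n^{1/k})$. We expect the lower bound to be the truth.

\paragraph{Exact stretch.}
The question in \cite{BDKW25} is also posed in a form with no $1+\eps$ slack. That form asks for stretch exactly $t$, with lightness at most $\mathrm{poly}(f)$ times the optimal fault-free lightness for stretch $t$. We do not prove this form, since our argument uses the slack to move between the endpoints in a group.

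\paragraph{Running time.}
The greedy test takes time $n^{O(f)}$, and Theorem~\ref{thm:main} needs a cheap preserver as a seed. It would be useful to reach the threshold $2f$ in time polynomial in both $n$ and $f$.

\begin{thebibliography}{BDKW25}\small
\bibitem[ADD+93]{ADDJS93} I. Alth\"ofer, G. Das, D. Dobkin, D. Joseph, J. Soares. On sparse spanners of weighted graphs. \emph{Discrete Comput. Geom.}, 1993.
\bibitem[Bod25]{Bod25} G. Bodwin. An alternate proof of near-optimal light spanners. \emph{TheoretiCS}, 2025.
\bibitem[BDKW25]{BDKW25} G. Bodwin, M. Dinitz, A. Koranteng, L. Wang. Light edge fault tolerant graph spanners. \emph{ICALP}, 2025. arXiv:2502.10890.
\bibitem[BDPV18]{BDPV18} G. Bodwin, M. Dinitz, M. Parter, V. Vassilevska Williams. Optimal vertex fault tolerant spanners (for fixed stretch). \emph{SODA}, 2018.
\bibitem[BP19]{BP19} G. Bodwin, S. Patel. A trivial yet optimal solution to vertex fault tolerant spanners. \emph{PODC}, 2019.
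\bibitem[CCPV11]{CCPV11} G. C\u{a}linescu, C. Chekuri, M. P\'al, J. Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. \emph{SIAM J. Comput.}, 2011.
\bibitem[CGK14]{CGK14} K. Censor-Hillel, M. Ghaffari, F. Kuhn. A new perspective on vertex connectivity. \emph{SODA}, 2014.
\bibitem[CDNS92]{CDNS92} B. Chandra, G. Das, G. Narasimhan, J. Soares. New sparseness results on graph spanners. \emph{SoCG}, 1992.
\bibitem[CLPR10]{CLPR10} S. Chechik, M. Langberg, D. Peleg, L. Roditty. Fault tolerant spanners for general graphs. \emph{SIAM J. Comput.}, 2010.
\bibitem[CW16]{CW16} S. Chechik, C. Wulff-Nilsen. Near-optimal light spanners. \emph{SODA}, 2016.
\bibitem[CK09]{CK09} C. Chekuri, N. Korula. A graph reduction step preserving element-connectivity and applications. \emph{ICALP}, 2009. arXiv:0902.2795.
\bibitem[CS07]{CS07} J. Cheriyan, M. Salavatipour. Packing element-disjoint Steiner trees. \emph{ACM Trans. Algorithms}, 2007.
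\bibitem[ChK09]{ChK09} J. Chuzhoy, S. Khanna. An $O(k^3\log n)$-approximation algorithm for vertex-connectivity survivable network design. \emph{FOCS}, 2009.
\bibitem[CZ04]{CZ04} A. Czumaj, H. Zhao. Fault-tolerant geometric spanners. \emph{Discrete Comput. Geom.}, 2004.
\bibitem[DK11]{DK11} M. Dinitz, R. Krauthgamer. Fault-tolerant spanners: better and simpler. \emph{PODC}, 2011.
\bibitem[ENS14]{ENS14} M. Elkin, O. Neiman, S. Solomon. Light spanners. \emph{ICALP}, 2014.
\bibitem[Erd64]{Erd64} P. Erd\H{o}s. Extremal problems in graph theory. \emph{Theory of Graphs and its Applications}, 1964.
\bibitem[Har60]{Har60} T. E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.}, 1960.
\bibitem[HO96]{HO96} H. R. Hind, O. Oellermann. Menger-type results for three or more vertices. \emph{Congr. Numer.}, 1996.
\bibitem[LS23]{LS23} H. Le, S. Solomon. A unified framework for light spanners. \emph{STOC}, 2023.
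\bibitem[LST23]{LST23} H. Le, S. Solomon, C. Than. Optimal fault-tolerant spanners in Euclidean and doubling metrics: breaking the $\Omega(\log n)$ lightness barrier. \emph{FOCS}, 2023.
\bibitem[ZI89]{ZI89} A. Zehavi, A. Itai. Three tree-paths. \emph{J. Graph Theory}, 1989.
\end{thebibliography}

\end{document}
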